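# The isomorphism problem for lattices of Σ₁ sentences and degrees of interpretability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattices of Σ₁ sentences of two r.e. theories containing elementary arithmetic are isomorphic if and only if, after adding one true Π₁ sentence, the theories prove the same Boolean combinations of Σ₁ sentences. The same condition classifies the Lindström–Švejdar lattices of degrees of interpretability. In particular, the degree lattices of PA and ZF are not isomorphic, whereas those of all finitely axiomatized sequential theories are. For Σ₁-sound theories, every isomorphism, effective or not, is the identity modulo a true Π₁ sentence. We also answer three questions of H. Friedman from 1998.

## 1. Introduction

Pour-El and Kripke [8] proved that any two effectively inseparable theories are recursively Boolean isomorphic. Visser [14] studies this notion alongside interpretability and shows how little it preserves: it does not even preserve essential hereditary undecidability. We determine exactly when such an isomorphism can be made to respect Σ₁ sentences and, for theories like PA and ZF, interpretability.

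A *theory* is a consistent r.e. theory with a fixed interpretation of EA = IΔ₀ + exp, through which arithmetical sentences are read. *Sound* means Σ₁-sound. We assume that the named theories are consistent.

Let $\Sigma_n/T$ be the lattice of $\Sigma_n$ sentences modulo $T$-provable equivalence, ordered by implication. Its dual is $\Pi_n/T$. Let $\mathcal I_T$ be the lattice of r.e. ideals of $\Sigma_1/T$. We identify elements with their principal ideals.

Suppose $T$ extends PA or ZF in the same language. Let $D_T$ be the lattice of degrees of interpretability of the r.e. extensions of $T$ in its language, including the inconsistent one. It was introduced by Švejdar [12] and Lindström [5]. One such extension interprets another exactly when it proves all the Π₁ theorems of the other (Orey, Hájek, Guaspari, Lindström; see [6, Ch. 6]). Hence $U\mapsto\{\sigma\in\Sigma_1: U\vdash\neg\sigma\}$ induces an isomorphism
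$$D_T\cong\mathcal I_T .$$

### Previous results

It is well known that these lattices detect whether $T$ is sound; see [6] for their general theory. I know of no earlier result distinguishing the lattices of two sound theories.

Friedman [1] asked four questions:

1. Are $\Pi_n/\mathrm{PA}$ and $\Pi_m/\mathrm{PA}$ isomorphic?
2. Does $\Pi_n/\mathrm{PA}$ have a nontrivial automorphism?
3. Is its first-order theory decidable?
4. Is it isomorphic to the cone of sentences implying a given nontrivial sentence?

Shavrukov [11] answered the third: the first-order theories of these lattices, and of $D_{\mathrm{PA}}$, are not even arithmetical. Lindström and Shavrukov [7] decided the ∀∃ theory of $\Sigma_1/\mathrm{PA}$.

More is known for diagonalizable algebras, where the provability operator is part of the structure. Shavrukov [9] showed that those of PA and ZF are not isomorphic, and Kolmakov [3] strengthened this. Shavrukov [10] also gave a sufficient condition for their isomorphism in terms of Boolean combinations of Σ₁ sentences.

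### New results

**Theorem A (classification).** *For theories $T$ and $S$, the following are equivalent.*

1. $\Sigma_1/T\cong\Sigma_1/S$.
2. $\mathcal I_T\cong\mathcal I_S$.
3. *For some true Π₁ sentence $\pi$, the (possibly inconsistent) extensions $T+\pi$ and $S+\pi$ prove the same Boolean combinations of Σ₁ sentences.*
4. *There is a recursive isomorphism of the Lindenbaum algebras of $T$ and $S$ that maps $\Sigma_1/T$ onto $\Sigma_1/S$.*

When $D_T$ and $D_S$ are defined, (2) says that $D_T\cong D_S$. The map $\Phi$ in (4) then preserves interpretability: $T+\varphi$ interprets $T+\psi$ if and only if $S+\Phi\varphi$ interprets $S+\Phi\psi$.

**Theorem B (rigidity).** *Let $T,S$ be sound, and let $H$ be any isomorphism $\Sigma_1/T\to\Sigma_1/S$ or $\mathcal I_T\to\mathcal I_S$. There is a false Σ₁ sentence $d$ such that*
$$H([\sigma\vee d]_T)=[\sigma\vee d]_S\quad\text{for every }\sigma\in\Sigma_1 .$$

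**Theorem C.** *(a) If $T$ contains PA, $n\ge2$, and $S$ is unsound, then $\Sigma_n/T$ and $\Sigma_1/S$ are recursively isomorphic. (b) For every theory $T$, the lattice $\Sigma_1/T$ has a nontrivial recursive automorphism.*

**Corollary D.**

1. *$D_{\mathrm{PA}}\not\cong D_{\mathrm{ZF}}$. The Σ₁ lattices of* EA, IΣ₁, IΣ₂, …, PA, ZF *are pairwise non-isomorphic.*
2. *All unsound theories have isomorphic Σ₁ lattices, and isomorphic lattices $D_T$ where defined.*
3. *For a finitely axiomatized sequential theory $A$, the structure of the interpretability degrees of its finite extensions is, up to isomorphism, independent of $A$.*
4. *Let $n,m\ge1$. Then $\Pi_n/\mathrm{PA}\cong\Pi_m/\mathrm{PA}$ if and only if $n=m$ or $n,m\ge2$. Each $\Pi_n/\mathrm{PA}$ has a nontrivial automorphism. For every $\Pi_n$ sentence $y$ consistent with* PA, *it is isomorphic to the cone of $\Pi_n$ sentences implying $y$.*

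Part 4 answers Friedman's remaining three questions.

Section 3 constructs isomorphisms using the determinacy of finite games. Sections 4 and 5 prove rigidity. The difficulty there is that $H$ need not be effective, and there is no provability operator to iterate.

## 2. Conventions

Fix an enumeration $\sigma_0,\sigma_1,\dots$ of the Σ₁ sentences. The partial truth definition [2] gives an elementary, provably increasing sequence of finite sets $E_s\subseteq[0,s)$ such that
$$\mathrm{EA}\vdash\sigma_i\leftrightarrow\exists s\,(i\in E_s).$$

For an r.e. set $W$ of Σ₁ sentences, $\bigvee W$ is the Σ₁ sentence "some member of $W$ is true". Each member of $W$ implies it in EA, and it is true only if some member is.

We use witness comparison. The sentence $\sigma\preceq\tau$ says that $\sigma$ has a witness and $\tau$ has no smaller one. The sentence $\sigma\prec\tau$ says that $\sigma$ has a witness and $\tau$ has no smaller or equal one. This gives *reduction*: $\sigma\preceq\tau$ and $\tau\prec\sigma$ are disjoint, lie below $\sigma$ and $\tau$ respectively, and have join $\sigma\vee\tau$.

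All self-referential definitions use Kleene's recursion theorem.

## 3. Constructing isomorphisms

### 3.1 A finite game

We use a finite enumeration game, in the spirit of Lachlan [4]. A *position of size $k$* is a pair $(a,b)$ of subsets of $[0,k)$. An *X-extension* enlarges $a$, and a *Y-extension* enlarges $b$. Extensions need not be proper.

A set $K$ of positions is *X-closed* if every Y-extension of a member of $K$ has an X-extension in $K$. Player X *forces* a set $W$ from $p$ if some X-closed $K\subseteq W$ contains an X-extension of $p$. He can then answer any increasing sequence of moves by Y, keeping the position in $K$ after each answer. We always use the least such $K$ and the least answers. The definitions for Y are symmetric.

**Lemma 1.** *From any position, either X forces $W$ or Y forces its complement.*

*Proof.* Let $K_X$ be the largest X-closed subset of $W$, and $K_Y$ the largest Y-closed subset of its complement. We show by downward induction that each $p$ has an X-extension in $K_X$ or a Y-extension in $K_Y$.

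By symmetry assume $p\in W$. If a proper Y-extension of $p$ has a Y-extension in $K_Y$, then so does $p$. Otherwise, by induction, every proper Y-extension of $p$ has an X-extension in $K_X$. Then $K_X\cup\{p\}$ is X-closed, so $p\in K_X$. ∎

All objects here have elementary bounds, so the lemma and the strategies are available in EA.

### 3.2 The isomorphism on Σ₁

Assume condition (3) of Theorem A. We define Σ₁ sentences $\alpha_i,\beta_i$ by self-reference. A propositional formula $\gamma(\bar X,\bar Y)$ has two readings:
$$T\text{-reading: }\gamma(\bar\sigma,\bar\beta),\qquad S\text{-reading: }\gamma(\bar\alpha,\bar\sigma).$$

Let $\gamma_0,\gamma_2,\dots$ list the formulas whose $T$-reading is provable in $T$. Let $\gamma_1,\gamma_3,\dots$ list those whose $S$-reading is provable in $S$. By padding with $\top$, make the list elementary and let $\gamma_j$ involve only variables of index at most $j$.

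A position $(a,b)$ makes $X_i$ true when $i\in a$, and $Y_i$ true when $i\in b$. Suppose it falsifies some $\gamma_j$ with $j<k$. It is a *$k$-win for X* if the least such $j$ is odd, and a *$k$-win for Y* if that $j$ is even. A position is *$k$-safe* for a player if it is not a $k$-win for the other. A $k$-safe position is $j$-safe for all $j\le k$.

Call $s$ *decisive* if, in the game of size $s$, some player forces his $s$-wins from $(E_s,E_s)$. If $s$ is not decisive, Lemma 1 shows that each player forces his $s$-safe positions from there. Stage 0 is not decisive.

Let $\kappa$ be the least $s>0$, if any, that is decisive or exceeds a counterexample to $\pi$. Define increasing sets $a_s$ as follows. Before $\kappa$, put $a_s=E_s$. From $\kappa$ on, $a_s$ is X's answer to Y's moves $E_s$, truncated to the size of the game, under this strategy:

- If X forces his $\kappa$-wins from $(E_\kappa,E_\kappa)$, he does so.
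- Otherwise he forces his $(\kappa-1)$-safe positions from $(E_{\kappa-1},E_{\kappa-1})$.

Define $b_s$ symmetrically, with Y answering X's moves $E_s$. Put
$$\alpha_i:=\exists s\,(i\in a_s),\qquad \beta_i:=\exists s\,(i\in b_s).$$
In any model of $S$, on finitely many standard variables, $(a_s,E_s)$ agrees with the $S$-reading for all sufficiently large $s$. The same holds for $(E_s,b_s)$ and the $T$-reading in models of $T$.

**Claim 1.** *In the standard model, $\kappa$ does not exist.*

Otherwise $\kappa$ is decisive, since $\pi$ is true. Say X forces his $\kappa$-wins. In a model of $S$, the $S$-reading is then a $\kappa$-win for X. So it falsifies some $\gamma_j$ with $j$ odd, although $S$ proves that reading of $\gamma_j$. This is impossible. The case of Y is symmetric.

**Claim 2.** *For every $j$, $S$ proves the $S$-reading of $\gamma_j$, and $T$ proves its $T$-reading.*

By symmetry it suffices to consider a model $M$ of $S$. The readings with $j$ odd hold in $M$ by definition.

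Suppose $\kappa$ exists in $M$. It is nonstandard by Claim 1. So for every standard $k$ and every $s\ge\kappa$, the position $(a_s,E_s)$ is $k$-safe for X. Hence the least $j$ whose $S$-reading fails in $M$ would be odd, and there is no such $j$.

Suppose instead that $M$ satisfies the Π₁ sentence $\nu$ saying that $\kappa$ does not exist. Over EA, $\nu$ implies $\pi$ and makes $\alpha_i,\beta_i,\sigma_i$ equivalent. For even $j$, therefore, $T\vdash\nu\to\gamma_j(\bar\sigma,\bar\sigma)$. By (3), $S+\pi$ proves this too. So the $S$-reading of $\gamma_j$ holds in $M$. This proves the claim.

It follows that $T\vdash\gamma(\bar\sigma,\bar\beta)$ if and only if $S\vdash\gamma(\bar\alpha,\bar\sigma)$. Thus
$$h:\ \gamma(\bar\sigma,\bar\beta)\longmapsto\gamma(\bar\alpha,\bar\sigma)$$
is a recursive isomorphism between the Boolean algebras generated by $\Sigma_1/T$ and $\Sigma_1/S$. Since $h(\sigma_i)=\alpha_i$ and $h(\beta_i)=\sigma_i$, it maps the first lattice onto the second.

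### 3.3 Extension to all sentences

This step is a relative version of the Pour-El–Kripke argument; compare [10].

**Lemma 2.** *Let $B$ be the subalgebra of a theory's Lindenbaum algebra generated by Σ₁ and sentences $\varphi_1,\dots,\varphi_r$. Let $I_0,I_1$ be r.e. ideals of $B$ with $I_0\cap I_1=\{0\}$. We can effectively find a sentence $\psi$ such that*
$$I_\varepsilon=\{a\in B:a\le\psi^\varepsilon\},\qquad\text{where }\psi^1=\psi,\ \psi^0=\neg\psi .$$

*Proof.* Every element of $B$ is a finite join of *cells* $\sigma\wedge\neg\tau\wedge\bigwedge_i\pm\varphi_i$, with $\sigma,\tau\in\Sigma_1$. Cells have a truth definition.

Take an elementary list $(a_n,\varepsilon_n)$ of all pairs $(a,\varepsilon)$ such that $a$ is a cell and either $a\in I_\varepsilon$ or $a\le\psi^{1-\varepsilon}$. Let $\psi$ say: "there is a first $n$ with $a_n$ true, and $\varepsilon_n=1$".

Put $d_n=a_n\wedge\bigwedge_{m<n}\neg a_m$. Then $d_n\le\psi^{\varepsilon_n}$. For a pair of the second kind this gives $d_n=0$. So $d_n\in I_{\varepsilon_n}$ for every $n$.

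Suppose a cell $a$ lies in $I_\varepsilon$ or below $\psi^\varepsilon$. Then $a$ occurs in the list, so it is a finite join of elements $a\wedge d_n$. In either case those with $\varepsilon_n\ne\varepsilon$ vanish. Hence $a$ lies both in $I_\varepsilon$ and below $\psi^\varepsilon$. ∎

To add a sentence $\varphi$ to the domain of $h$, apply Lemma 2 in $S$ to $I_\varepsilon=\{h(a):a\le\varphi^\varepsilon\}$. Sending $\varphi$ to $\psi$ extends $h$ to an isomorphism of the generated subalgebras. Going back and forth through all sentences proves **(3) ⇒ (4)** of Theorem A.

### 3.4 Proof of Theorem C

**(a)** Modify §3.2 as follows. In the $T$-reading, let the $X_i$ run through the $\Sigma_n$ sentences. These have increasing finite approximations $E^n_s$ that are $\Delta_n$-definable in PA. Start all games from $(\emptyset,\emptyset)$, omit the copying phase, and let $\kappa$ be the least decisive stage.

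In $S$, let $m$ be the least witness of a fixed false Σ₁ theorem. If $\kappa\le m$, player X forces his $\kappa$-wins if he can, and his $(\kappa-1)$-safe positions otherwise. If no stage up to $m$ is decisive, he forces his $m$-safe positions. The resulting $\alpha_i$ are Σ₁, and $m$ is nonstandard in every model of $S$.

In $T$, if $\kappa$ exists, Y forces his $\kappa$-wins if he can, and his $(\kappa-1)$-safe positions otherwise. If $\kappa$ does not exist, he uses a *reply function*. This assigns to each finite increasing sequence $u=(a_0,\dots,a_s)$ of finite sets a possibly infinite set $F(u)$, such that:

- $F(u)\subseteq F(u')$ whenever $u'$ extends $u$;
- $(a_s,F(u))$ is $k$-safe for Y for every $k$.

These requirements form an elementary list of conditions, each involving finitely many bits "$i\in F(u)$". If no stage is decisive, any finitely many of them can be met by forcing the $k$-safe positions for a large $k$. So the reply functions are the paths through an infinite recursive binary tree. In PA, its leftmost path $F$ is $\Delta_2$-definable. Put $b_s=F(E^n_0,\dots,E^n_s)$.

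Since $n\ge2$, the resulting $\beta_i$ are $\Sigma_n$ over PA. Claim 1 holds as before. Consequently each player stays $k$-safe for every standard $k$, in every model of his theory. This gives Claim 2 and the isomorphism.

**(b)** Use §3.2 with $S=T$ and $\pi=\top$. Add two variables $Z_0,Z_1$ that neither player controls. Read $Z_i$ as a Σ₁ sentence $r_i$ in the $T$-reading, and as $r_{1-i}$ in the $S$-reading.

A *mark* is an assignment making exactly one $Z_i$ true. Call a stage decisive if it is decisive for some mark. At $\kappa$, choose the first mark and player for which a win can be forced. Define $r_0,r_1$ so that this player's reading ($S$ for X, $T$ for Y) gives that mark. He plays to win. The other player plays safe from stage $\kappa-1$ for the opposite mark. If $\kappa$ does not exist, both $r_i$ are false and the two readings agree.

Both claims hold as before, so we get an automorphism with $h(r_0)=r_1$ and $r_0\wedge r_1=0$. If $r_0=0$, then $\neg Z_0$ is some $\gamma_j$. For the mark making $Z_0$ true, every position is then a $(j+1)$-win for one of the players. By Lemma 1, stage $j+1$ is decisive, contradicting Claim 1. Hence $h(r_0)\neq r_0$. ∎

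## 4. Three lemmas on Σ₁ sentences

We work in $\Sigma_1/T$. A *piece* of $e$ is an element with a complement in $[0,e]$. Being a pair of complementary pieces is an r.e. relation.

Suppose a program lists a finite or infinite sequence of pairs $(p_n,q_n)$ of Σ₁ sentences. Its *list sentence* $\ell$ says that, for some $n$ and $s$, the pairs up to $n$ are listed within $s$ steps and $E_s$ contains the indices of $p_n$ and of all $q_m$ with $m<n$.

For each listed $n$, the sentence $p_n\wedge\bigwedge_{m<n}q_m$ implies $\ell$. If a standard listed $q_k$ fails in a model of EA, then in that model
$$\ell\leftrightarrow\bigvee_{n\le k}\Bigl(p_n\wedge\bigwedge_{m<n}q_m\Bigr).\tag{4.1}$$

Call a finite or infinite sequence $(w_n,q_n)$ a *fan* if $w_n\wedge q_n=0$ and $w_{n+1}\vee q_{n+1}\le q_n$.

**Lemma 3 (gluing).** *From a program listing a fan together with sentences $m_n$, we can compute $v$ such that $v\wedge w_n=m_n\wedge w_n$ for every listed $n$.*

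*Proof.* Take the list sentence of the pairs $(w_n\wedge m_n,q_n)$ and use (4.1). ∎

**Lemma 4 (Rosser splitting).** *From $a$ and an r.e. ideal $J$, we can compute complementary pieces $a^{(0)},a^{(1)}$ of $a$ such that:*

- *(i) if $a$ is false and $a\notin J$, then neither piece is in $J$;*
- *(ii) if $J=\{0\}$, then $a^{(0)}$ is false.*

*Proof.* Search for an $i$ with $a^{(i)}\in J$, and return the first one found. Let $a^{(0)}$ say that $a$ has a least witness $t$ and the search returns 0 within $t$ steps. Let $a^{(1)}$ say that $a$ has a least witness $t$ and the search does not return 0 within $t$ steps.

If $a$ is false and the search returns $i$, then $T\vdash a\leftrightarrow a^{(i)}$, so $a\in J$. This proves (i). If $J=\{0\}$ and $a^{(0)}$ were true, $T$ would both prove and refute it. ∎

The next lemma is a variant of the partial conservativity constructions of Guaspari and Lindström [6, Ch. 5].

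**Lemma 5 (covering).** *From $e$ and an r.e. ideal $J$, we can compute disjoint $g^0,g^1\le e$ such that:*

- *(i) every $a\in J$ with $a\le e$ lies below $g^0\vee g^1$;*
- *(ii) if $y\notin J$ is a piece of $e$, then $y\wedge g^i\notin J$ for $i=0,1$.*

We write $(g^0,g^1)=\mathrm{Cov}_e(J)$.

*Proof.* List all triples $(p_n,q_n,i_n)$ of the following two kinds:

- $(a,\top,0)$, where $a\in J$ and $a\le e$;
- $(y,y^*,i)$, where $y,y^*$ are complementary pieces of $e$ and $y\wedge g^i\in J$.

Let $\ell_i$ be the list sentence obtained after replacing $p_n$ by $\bot$ whenever $i_n\ne i$. Obtain $g^0,g^1$ by applying reduction to $e\wedge\ell_0$ and $e\wedge\ell_1$.

Consider a model of $T$ in which $p_n$ holds and no earlier $p_m$ does. Then $e$ and all $q_m$ with $m<n$ hold, so $\ell_{i_n}$ holds. This proves (i).

If the triple is of the second kind, then $q_n$ fails in this model. By (4.1), $\ell_{1-i_n}$ fails, so $g^{i_n}$ holds. Thus for such a triple
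$$p_n\le(p_n\wedge g^{i_n})\vee p_0\vee\dots\vee p_{n-1}.$$
By induction every $p_n$ belongs to $J$. This proves (ii). ∎

## 5. Proof of Theorem B

### 5.1 A common space

Use $H$ to identify its domain and range with one lattice $\mathcal A$. Let $L,L'\subseteq\mathcal A$ be the copies of $\Sigma_1/T$ and $\Sigma_1/S$. Either $\mathcal A=L=L'$, or $\mathcal A$ is the lattice of r.e. ideals of each. In the second case we do not assume $L=L'$.

Effectiveness in $L$ refers to $T$-sentences, and effectiveness in $L'$ refers to $S$-sentences. We have no effective translation between them.

The following facts hold for $L$, and equally for $L'$.

- **(F1)** For $U\in\mathcal A$, the set $U{\restriction}L=\{a\in L:a\le U\}$ is an r.e. ideal. Moreover, $U\le V$ if and only if $U{\restriction}L\subseteq V{\restriction}L$.
- **(F2)** If $a\in L$ and $a\le U\vee V$, then $a$ is the disjoint join of two elements of $L$, one below $U$ and one below $V$. In particular, every piece of $a$ in $\mathcal A$ belongs to $L$.
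- **(F3)** An element of $L$ is $1$ exactly when it is true. If $U,V\neq1$, then $U\vee V\ne1$. Every $U\ne1$ lies below a false element of $L$, namely $\bigvee(U{\restriction}L)$.

Here (F2) follows from reduction, and (F3) from soundness and Σ₁-completeness.

A *point* is a prime filter of $\mathcal A$. Order the points by inclusion, and identify $U\in\mathcal A$ with the upward closed set of points containing it. In the usual compact (Priestley) topology these sets are clopen. The upward and downward closures ${\uparrow}R$ and ${\downarrow}R$ of a closed set $R$ are closed.

An *$L$-set* is a set of points given by a finite expression built from elements of $L$ using $\cap,\uparrow,\downarrow$. For an $L$-set $R$ and $U\in\mathcal A$, define an ideal of $L$ by
$$(R\Rightarrow U)=\{a\in L: a\cap R\subseteq U\}.$$
For an $L'$-set $R'$, the notation $(R'\Rightarrow U)$ denotes the corresponding ideal of $L'$.

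**Lemma 6.** *Let $R,Q$ be $L$-sets.*

- *(i) An r.e. index for $(R\Rightarrow U)$ can be computed from an expression for $R$ and an index for $U{\restriction}L$.*
- *(ii) If $a\in L$ and $a\notin(R\Rightarrow0)\vee(Q\Rightarrow0)$, then $a\cap{\downarrow}R\cap{\downarrow}Q\ne\emptyset$.*

*The same holds for $L'$.*

*Proof.* A point $P$ restricts to a prime filter $P\cap L$ of $L$. A prime filter $p$ of $L$ generates a point $\tilde p$. Both maps are monotone and preserve membership and non-membership of elements of $L$. By induction on expressions, each map carries the value of an expression in one space into its value in the other.

For $a,u\in L$, the inclusion $a\cap R\subseteq u$ can therefore be tested on prime filters of $L$. Its failure means that there are finitely many prime filters satisfying finitely many prescribed inclusions, memberships and non-memberships. This is the satisfiability of an r.e. propositional theory. So the inclusion is an r.e. relation.

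Suppose $a\cap R\not\subseteq u$ for every $u\in U{\restriction}L$. By compactness some $P\in a\cap R$ lies outside all these $u$. The point generated by $P\cap L$ then lies in $(a\cap R)\setminus U$. Thus $a\cap R\subseteq U$ if and only if $a\cap R\subseteq u$ for some $u\in U{\restriction}L$. This proves (i).

For (ii), take a prime filter $p\ni a$ of $L$ disjoint from the given ideal. Every member of $\tilde p$ meets $R$, so by compactness some point of $R$ includes $\tilde p$. The same holds for $Q$. ∎

**Lemma 7.** *There are a false $e\in L\cap L'$, an element $N\in\mathcal A$ with $e\not\le N$, and elements*
$$R_0\le w'_0\le w_0,\qquad Q_0\le q'_0\le q_0,\qquad w_0\wedge q_0=0,$$
*with the primed ones in $L'$ and the others in $L$, such that every piece of $e$ not below $N$ meets both $R_0$ and $Q_0$.*

*Proof.* Apply Lemma 4 in $L$, with $J=\{0\}$, to every sentence $a$. Put $t=\bigvee\{a^{(0)}:a\in\Sigma_1\}$. Then $t$ is false, and every nonzero false element of $L$ has a nonzero piece below $t$. Such elements exist by incompleteness, so $t\neq 0$.

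By (F3), choose false $t'\in L'$ and $t''\in L$ with $t\le t'\le t''$. Let $e\le t$ be a nonzero piece of $t''$. It is also a piece of $t'$, so $e\in L\cap L'$.

Let $(w_0,q_0)=\mathrm{Cov}_e(\{0\})$, computed in $L$. Both elements meet every nonzero piece of $e$. If $\mathcal A=L=L'$, take $N=0$, $R_0=w_0'=w_0$ and $Q_0=q_0'=q_0$.

In the case of r.e. ideals, use (F1) twice to choose $0\ne R_0\le w'_0\le w_0$. Let $V\in\mathcal A$ be the r.e. ideal of $L$ generated by the pieces of $e$ disjoint from $R_0$. The complement of such a piece is nonzero and so meets $q_0$. Hence $q_0\not\le V$. By (F1), choose $Q_0\le q_0'\le q_0$ with $Q_0\not\le V$.

Let $N$ be generated by $V$ and the pieces of $e$ disjoint from $Q_0$. If $e\le N$, then $Q_0\le V$, a contradiction. ∎

### 5.2 Two interlocking recursive constructions

The following proposition extracts effective information from the arbitrary isomorphism $H$.

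**Proposition 8.** *There are an infinite recursive fan $(w_n,q_n)$ in $L$, a recursive sequence of $L$-sets $C_n$, and a recursive sequence of $L'$-sets $R'_n$, such that*
$$\emptyset\ne C_n\subseteq R'_n\subseteq w_n .$$

We run one construction in each lattice. Each records its output in finitely many elements by Lemma 3, and the other reads that output by Lemma 6. Each construction thus needs indices for the other's output. We break this circle by trying all indices in $L'$, on disjoint pieces of $e$.

*Proof.* Fix the data of Lemma 7. Call a piece of $e$ *large* if it is not below $N$. By iterating Lemma 4 in $L'$ with the ideal $N{\restriction}L'$, obtain an infinite recursive fan $(x_k,x_k^*)$ of large pieces of $e$.

**The runs in $L'$.** Run $k$ treats $k$ as a quadruple of indices for $v_0{\restriction}L',\dots,v_3{\restriction}L'$, where $v_0,\dots,v_3$ will be chosen later. It uses these indices in the algorithm of Lemma 6(i), whether or not they are correct, and takes the ideal generated by the output.

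The run starts with $w_0',q_0'$ and with $R'_0=w'_0$, $Q'_0=q'_0$. At stage $n$ it computes
$$J'_n=(R'_n\Rightarrow v_0)\vee(R'_n\Rightarrow v_1),\qquad (f^0_n,f^1_n)=\mathrm{Cov}_e(J'_n),\qquad f_n=f_n^0\vee f_n^1 .$$
It then searches for disjoint $b_n^0,b_n^1\in L'$ with
$$b_n^0\vee b_n^1=f_n\wedge x_k,\qquad b_n^i\in(R'_n\Rightarrow v_{2+i}).\tag{5.1}$$
If the search succeeds, it puts $Z_n={\uparrow}(f_n\cap x_k\cap{\downarrow}R'_n)$ and
$$w'_{n+1}=q'_n\wedge b_n^0,\qquad R'_{n+1}=Q'_n\cap Z_n\cap b_n^0,$$
$$q'_{n+1}=q'_n\wedge b_n^1,\qquad Q'_{n+1}=Q'_n\cap Z_n\cap b_n^1 .$$

Each run lists a finite or infinite fan. Apply Lemma 3 within each run, and then along the $x_k$. This gives $v'_0,v'_1\in L'$ such that, whenever run $k$ reaches stage $n$,
$$v'_i\text{ agrees with }f^i_n\text{ on }x_k\cap w'_n .\tag{5.2}$$

**The run in $L$.** Fix correct indices for $v'_0{\restriction}L$ and $v'_1{\restriction}L$. Start with $w_0,q_0,R_0,Q_0$. At stage $n$, compute in turn
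$$J_n=(R_n\Rightarrow0)\vee(Q_n\Rightarrow0),\qquad (g^0_n,g^1_n)=\mathrm{Cov}_e(J_n),\qquad g_n=g_n^0\vee g_n^1,$$
$$Q_n^+=Q_n\cap{\uparrow}(g_n\cap{\downarrow}R_n),$$
$$K_n=(R_n\Rightarrow v'_0)\vee(R_n\Rightarrow v'_1)\vee(Q_n^+\Rightarrow0),\qquad (c^0_n,c^1_n)=\mathrm{Cov}_e(K_n).$$
Then put
$$w_{n+1}=q_n\wedge c_n^0,\qquad R_{n+1}=Q_n^+\cap c_n^0,$$
$$q_{n+1}=q_n\wedge c_n^1,\qquad Q_{n+1}=Q_n^+\cap c_n^1 .$$

Every stage of this run terminates. By Lemma 3, choose $v_0,\dots,v_3\in L$ such that, for all $n$ and $i=0,1$,
$$v_i\text{ agrees with }g_n^i\text{ on }w_n,\qquad v_{2+i}\text{ agrees with }c_n^i\text{ on }w_n.\tag{5.3}$$

**Verification.** Now choose $k$ to be a correct quadruple of indices for these four elements. Write $x=x_k$, and consider only run $k$. The pieces of $x$ are pieces of $e$, so they lie in $L\cap L'$.

Call a set of points *full* if it meets every large piece of $x$. Call an ideal *thin* if it contains no large piece of $x$. A join of two thin ideals is thin. Indeed, by (F2) a large piece in the join splits into one piece from each ideal, and one of these is large.

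We prove by induction that run $k$ reaches stage $n$, that $R_n$ and $Q_n$ are full, and that
$$R_n\cap x\subseteq R'_n\subseteq w_n\cap w'_n,\qquad Q_n\cap x\subseteq Q'_n\subseteq q_n\cap q'_n.\tag{5.4}$$
Lemma 7 gives the case $n=0$. Assume the case $n$. Drop the subscript $n$ on $b,c,f,g$, and let $y$ range over the large pieces of $x$.

*Step 1: the sets $R_n\cap g^i$ and $Q_n^+$ are full.*

The ideal $J_n$ is thin, so $y\wedge g^i\notin J_n$ by Lemma 5(ii). In particular $y\wedge g^i$ meets $R_n$. By Lemma 6(ii), there is a point in $y\cap g\cap{\downarrow}R_n\cap{\downarrow}Q_n$. Any point of $Q_n$ above it lies in $y\cap Q_n^+$.

*Step 2: $g\le f$, and the sets $R_n\cap f^i$ are full.*

By (5.3) and (5.4), every element of $L'$ below $g^i$ belongs to $(R'_n\Rightarrow v_i)$. So $g{\restriction}L'\subseteq J'_n$ by (F2). Lemma 5(i) and (F1) give $g\le f$.

A point of $y\cap R_n\cap g^{1-i}$ exists by Step 1, and it lies in $R'_n\setminus v_i$. Hence $J'_n$ is thin, and $y\wedge f^i\notin J'_n$. In particular $y\wedge f^i\not\le g$.

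By (F1), choose $a\in L$ with $a\le y\wedge f^i$ and $a\not\le g$. Lemma 5(i) gives $a\notin J_n$. So $a$ meets $R_n$, as required.

*Step 3: $f\wedge x\le c^0\vee c^1$, and $R_{n+1},Q_{n+1}$ are full.*

By (5.2) and (5.4), every element of $L$ below $f^i\wedge x$ belongs to $(R_n\Rightarrow v'_i)$. The inequality follows as in Step 2.

A point of $y\cap R_n\cap f^{1-i}$ exists by Step 2, and it lies outside $v'_i$. Together with the fullness of $Q_n^+$, this shows that $K_n$ is thin. So $y\wedge c^i\notin K_n$, and $y\wedge c^i$ meets $Q_n^+$.

*Step 4: the search (5.1) succeeds, and its result $b^i$ agrees with $c^i$ on $Z_n$.*

By Step 3, the elements $f\wedge x\wedge c^i$ are complementary pieces of $f\wedge x$. They belong to $L'$ by (F2), and they satisfy (5.1) by (5.3) and (5.4). So the search finds some solution $b^0,b^1$.

Let $P\in f\cap x\cap{\downarrow}R'_n$, say $P\in b^i$. Take $P'\in R'_n$ above $P$. Then
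$$P'\in b^i\cap R'_n\subseteq v_{2+i}\cap w_n\subseteq c^i .$$
By Step 3, $P$ lies in one of the disjoint upward closed sets $c^0,c^1$. So it lies in $c^i$. Every point above $P$ therefore lies in $b^i\cap c^i$, which proves the agreement.

*Step 5: $Q_n^+\cap x\subseteq Z_n$.*

A point of $Q_n^+\cap x$ lies above some $P\in g\cap{\downarrow}R_n$. We have $P\in e$, and the complement of $x$ in $e$ is upward closed, so $P\in x$. Hence $P\in{\downarrow}(R_n\cap x)\subseteq{\downarrow}R'_n$. Also $P\in f$ by Step 2.

Steps 4 and 5, together with (5.4), give
$$Q_n^+\cap c^i\cap x\ \subseteq\ Q'_n\cap Z_n\cap b^i\ \subseteq\ (q_n\cap c^i)\cap(q'_n\cap b^i).$$
For $i=0,1$, these are the two parts of (5.4) at $n+1$. The induction is complete.

Finally, put $C_n=R_n\cap x$, using a fixed $T$-sentence for $x$. This set is nonempty because $R_n$ is full and $x$ is large. ∎

### 5.3 From the proposition to rigidity

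**Lemma 9.** *There is a recursive map $\sigma\mapsto\sigma^+$ on Σ₁ sentences such that $[\sigma]_T\le[\sigma^+]_S$, and $\sigma^+$ is false whenever $\sigma$ is false.*

*Proof.* Let $G_n$ be the ideal of $L$ generated by $\sigma_n$ and $(C_n\Rightarrow0)$. Put $(m_n^0,m_n^1)=\mathrm{Cov}_1(G_n)$. By Lemma 3, choose $u_0,u_1\in L$ such that $u_i$ agrees with $m_n^i$ on $w_n$ for every $n$. Fix indices for $u_0{\restriction}L'$ and $u_1{\restriction}L'$, and put
$$I_n=(R'_n\Rightarrow u_0)\vee(R'_n\Rightarrow u_1),\qquad \sigma_n^+=\bigvee I_n .$$

We have $[\sigma_n]_T\le m_n^0\vee m_n^1$ and $R'_n\subseteq w_n$. By (F2), every element of $L'$ below $[\sigma_n]_T$ belongs to $I_n$. By (F1), $[\sigma_n]_T\le[\sigma_n^+]_S$.

Suppose $\sigma_n$ is false. Since $C_n\ne\emptyset$, the ideal $G_n$ is proper by (F3). By Lemma 5(ii), both $m_n^i$ meet $C_n$. A point of $m_n^{1-i}\cap C_n$ lies in $R'_n\setminus u_i$. So both ideals $(R'_n\Rightarrow u_i)$ are proper. By (F3), $I_n$ has no true member, and $\sigma_n^+$ is false. ∎

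The last step is a diagonal argument on witness sizes. It plays the role of the growth-rate argument in [9].

Given $\sigma$, use the recursion theorem to find a Σ₁ sentence
$$p=\bigvee\{(\sigma\preceq p)^+\},$$
and put $\rho_\sigma=(p\prec\sigma)$. If $p$ is true, then $\sigma\preceq p$ is true by Lemma 9. Hence $\rho_\sigma$ is always false.

EA proves $\sigma\to(\sigma\preceq p)\vee\rho_\sigma$ and $p\to\sigma\vee\rho_\sigma$. Therefore
$$[\sigma]_T\ \le\ [p\vee\rho_\sigma^+]_S\ \le\ [\sigma\vee\rho_\sigma\vee\rho_\sigma^+]_S .$$

The sentence $d_1=\bigvee\{\rho_\sigma\vee\rho_\sigma^+:\sigma\in\Sigma_1\}$ is false, and $[\sigma]_T\le[\sigma\vee d_1]_S$ for all $\sigma$. Exchanging $T$ and $S$ throughout this section gives a false $d_2$ with $[\sigma]_S\le[\sigma\vee d_2]_T$ for all $\sigma$.

Put $D=[d_1]_S\vee[d_2]_T$. Then $D\ne1$, and
$$[\sigma]_T\vee D=[\sigma]_S\vee D\quad\text{for all }\sigma.$$
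By (F3), $D$ has a false upper bound in each of $L$ and $L'$. Let $d$ be the disjunction of two such sentences, so that $D\le[d]_T$ and $D\le[d]_S$. Applying the last equation to $\sigma\vee d$ gives $[\sigma\vee d]_T=[\sigma\vee d]_S$. This proves Theorem B. ∎

## 6. The classification and its consequences

**Proof of Theorem A.** Section 3 proves (3) ⇒ (4). Condition (4) implies (1), and it implies (2) because a recursive isomorphism preserves r.e. ideals. It remains to derive (3) from (1) or (2).

For a sound theory, $1$ is join-irreducible in both lattices. For an unsound theory it is not: apply Lemma 4 to a false Σ₁ theorem, with $J=\{0\}$. So $T$ and $S$ are both sound or both unsound.

If both are unsound, choose a false Σ₁ theorem of each, and let $\pi$ be the conjunction of their negations. Both extensions are inconsistent, so (3) holds.

If both are sound, take $d$ from Theorem B and put $\pi=\neg d$. For $\sigma,\tau\in\Sigma_1$,
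$$T+\pi\vdash\sigma\to\tau\iff[\sigma\vee d]_T\le[\tau\vee d]_T\iff S+\pi\vdash\sigma\to\tau .$$
Every Boolean combination of Σ₁ sentences is equivalent to a conjunction of such implications. ∎

**Proof of Corollary D.**

(1) Suppose $S$ is sound and $T$ proves $\mathrm{Pr}_S(\ulcorner\sigma\urcorner)\to\sigma$ for every Σ₁ sentence $\sigma$. If condition (3) of Theorem A held, $S+\pi$ would prove $\mathrm{Pr}_S(\ulcorner\neg\pi\urcorner)\to\neg\pi$, and hence its own consistency. But $S+\pi$ is consistent, so this contradicts Gödel's second incompleteness theorem. Each listed theory proves this reflection schema for its predecessors, and these are sound.

(2) Any two unsound theories satisfy condition (3), as shown above.

(3) We use Friedman's characterization of interpretability together with the Friedman–Goldfarb–Harrington theorem; see Visser [13]. They show that the degrees of the finite extensions of $A$ are isomorphic to the Π₁ sentences over $\mathrm{EA}+\mathrm{Con}_\rho(A)$, ordered by strength. Here $\mathrm{Con}_\rho(A)$ expresses consistency for proofs whose formulas have complexity at most that of $A$. It is a true Π₁ sentence. By Theorem A, the degree structure is therefore isomorphic to $\Sigma_1/\mathrm{EA}$.

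(4) By Theorem C(a), the lattices $\Sigma_n/\mathrm{PA}$ for $n\ge2$ are all isomorphic to the Σ₁ lattice of an unsound theory. That lattice is not isomorphic to $\Sigma_1/\mathrm{PA}$. Theorem C(b) then supplies nontrivial automorphisms for every $n$.

The cone of sentences implying $y$ is isomorphic to $\Pi_n/(\mathrm{PA}+y)$. For $n\ge2$, apply Theorem C(a). For $n=1$, a consistent $y$ is true, so Theorem A applies with $\pi=y$. ∎

These results classify the lattices up to isomorphism. They do not decide whether $D_{\mathrm{PA}}$ and $D_{\mathrm{ZF}}$ are elementarily equivalent.

## References

1. H. Friedman, *20: Proof theoretic degrees*, FOM mailing list, 2 August 1998.
2. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
3. E. Kolmakov, On Shavrukov's non-isomorphism theorem for diagonalizable algebras, *Rev. Symb. Log.* 17 (2024), 206–243.
4. A. H. Lachlan, On some games which are relevant to the theory of recursively enumerable sets, *Ann. of Math.* 91 (1970), 291–310.
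5. P. Lindström, Some results on interpretability, in *Proceedings from the 5th Scandinavian Logic Symposium*, Aalborg, 1979, 329–361.
6. P. Lindström, *Aspects of Incompleteness*, Lecture Notes in Logic 10, Springer, 1997.
7. P. Lindström and V. Yu. Shavrukov, The ∀∃ theory of Peano Σ₁ sentences, *J. Math. Log.* 8 (2008), 251–280.
8. M. B. Pour-El and S. Kripke, Deduction-preserving "recursive isomorphisms" between theories, *Fund. Math.* 61 (1967), 141–163.
9. V. Yu. Shavrukov, A note on the diagonalizable algebras of PA and ZF, *Ann. Pure Appl. Logic* 61 (1993), 161–173.
10. V. Yu. Shavrukov, Isomorphisms of diagonalizable algebras, *Theoria* 63 (1997), 210–221.
11. V. Yu. Shavrukov, Effectively inseparable Boolean algebras in lattices of sentences, *Arch. Math. Logic* 49 (2010), 69–89.
12. V. Švejdar, Degrees of interpretability, *Comment. Math. Univ. Carolin.* 19 (1978), 789–813.
13. A. Visser, Interpretability degrees of finitely axiomatized sequential theories, *Arch. Math. Logic* 53 (2014), 23–42.
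14. A. Visser, *Essential hereditary undecidability*, arXiv preprint, December 2022.
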